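\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Self-orthogonal MDS codes in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the existence problem for Euclidean self-orthogonal MDS codes over a field of odd order $q$. The main result gives such a code of every length $n\leq q$ and every dimension
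$k\leq n/2-6n^{1/3}-\max(0,2n-q)/\log_2 q$.
At any fixed rate below $1/2$ and for large $n$, it follows that these codes exist whenever $q\geq n-1$. This condition is necessary for prime $q$, and for all odd $q$ under the MDS conjecture. The proof uses a Cauchy ansatz to reduce the orthogonality relations to conditions on one rational function, whose spare zeros are placed in an extension field. The length of the code is then controlled by Krawtchouk polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Maximum distance separable (MDS) codes have held a central place in coding theory and finite geometry for more than sixty years, see \cite[Chapter 11]{MS}. Applications to secret sharing and quantum error correction often call for a code which is also orthogonal to itself, and this has led to a large literature, see for instance \cite{FLL,GG,HFF,JX,LZ,MFFZG,ZF} and the works cited there. The basic problem is to decide for which $n$ and $k$ there is a self-orthogonal MDS code of length $n$ and dimension $k$ over a given field $\F_q$. Huang and Liu \cite{HL} recently solved it for even $q$, assuming the MDS conjecture, and gave further explicit constructions. For odd $q$ the problem has remained open. In this paper we solve it in the same sense for all odd $q$ and large $n$ when the rate $k/n$ is bounded away from $1/2$. For $n\leq q/2$ we reach all but at most $6n^{1/3}+1$ of the conceivable dimensions. We rederive a known criterion for self-orthogonality with an ansatz which Iliev \cite{I} used for a different purpose, namely to diagonalize the Gaudin model for the multinomial distribution.

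An $[n,k]$ code is a $k$-dimensional subspace $C$ of $\F_q^n$. It is {\em MDS} if every nonzero vector in $C$ has at least $n-k+1$ nonzero coordinates. It is {\em self-orthogonal} if $C\subset C^{\perp}$ with respect to the form $\sum_i x_iy_i$, and {\em self-dual} if $C=C^{\perp}$. For odd $q$ and $k\geq2$, the parameters of a self-orthogonal MDS code are expected to satisfy
\begin{equation}\label{1.1}
2k\leq n\leq q+1.
\end{equation}
The first inequality is clear. The second is the MDS conjecture, proved by Ball \cite{Ball} when $q$ is prime.

The difficulty for odd $q$ is that $n$ elements of the field, each depending on all the evaluation points of the code, have to be squares at the same time. Two ways of arranging this have been explored.
\begin{enumerate}[(i)]
\item One can take the evaluation points to be a union of cosets of additive or multiplicative subgroups \cite{FLL,HFF,JX,MFFZG,ZF}. This covers a large proportion of the lengths when $q$ is a square. For other fields, and for prime fields in particular, the lengths obtained depend on the arithmetic of $q$.
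\item One can use character sums over $\F_q$. Jin and Xing \cite{JX} obtained self-dual MDS codes for $q\equiv1\pmod4$ and $q\geq4^nn^2$. Li and Zhou \cite{LZ} reached the lengths $n=o(q^{1/4})$ by counting induced subgraphs of Paley graphs and tournaments. For $q\equiv 1\pmod 4$ they also found subgraphs of linear order from a theorem of Gallai, but the order is then located only up to a factor of two.
\end{enumerate}
In addition, shortening the self-dual code of length $q+1$ gives the dimensions $k\leq n-(q+1)/2$. To the best of our knowledge, no earlier construction gives rates tending to $1/2$ for all lengths over an arbitrary field of odd order.

Our main result, Theorem~\ref{th4.1}, provides a self-orthogonal MDS code for every odd $q$, every $n\leq q$ and every positive integer $k$ not exceeding
\begin{equation}\label{1.2}
\kappa_q(n)=\frac n2-6n^{1/3}-\frac{\max(0,2n-q)}{\log_2q}.
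\end{equation}
In \cite{I}, an overdetermined system for the entries of a matrix is solved by taking a Cauchy matrix whose parameters are the roots of one polynomial. Over $\F_q$ we need only $k$ of the roots to lie in the ground field. We take the remaining ones to be the conjugates of a random element of an extension field, and we find the evaluation points by solving a linear system over $\F_2$. The method does not reach $k=n/2$, so the existence problem for self-dual MDS codes is not settled here, see Remark~\ref{re4.4}.

Section~\ref{se2} collects the facts about codes, character sums and Krawtchouk polynomials that we need. In Section~\ref{se3} we derive a sufficient condition for self-orthogonality from the Cauchy ansatz, and we show how to satisfy it on a set of approximately prescribed size. The main theorem and its consequences are stated and proved in Section~\ref{se4}.

\section{MDS codes, character sums and Krawtchouk polynomials}\label{se2}

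\subsection{Orthogonality relations for MDS codes}
Throughout the paper $q$ is an odd prime power. We use three standard facts from \cite[Chapter 11]{MS}.
\begin{enumerate}
\item The row space of a $k\times n$ matrix $[I_k\mid M]$ is MDS if and only if every square submatrix of $M$ is nonsingular.
\item This holds for a Cauchy matrix $M=(1/(a_i-b_j))$ whose parameters $a_i$, $b_j$ are all distinct.
\item The dual of an MDS code is MDS.
\end{enumerate}
Suppose that $U$ is an $(n-k)\times k$ matrix all of whose square submatrices are nonsingular, and that
\begin{equation}\label{2.1}
U^tPU=-\Pt,
\end{equation}
where $P=\diag(p_1,\dots,p_{n-k})$ and $\Pt=\diag(\pt_1,\dots,\pt_k)$ have nonzero squares on the diagonal. Write $P=D^2$ and $\Pt=\tilde D^2$ with diagonal matrices $D$, $\tilde D$, and set $G=[\tilde D\mid U^tD]$. Then $GG^t=0$. Since the MDS property is unaffected by rescaling rows and columns, the rows of $G$ span a self-orthogonal MDS $[n,k]$ code. Equation \eqref{2.1} is a rectangular version over $\F_q$ of the matrix equation which parametrizes the multivariate Krawtchouk polynomials in \cite[Definition 2.1]{I}.

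\subsection{Character sums}
Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. We use Weil's bound in the following form \cite[Theorem 5.41]{LN}. Let $\psi$ be the quadratic character of a finite field $\mathbb K$ of odd order. If $f\in\mathbb K[z]$ is not a constant multiple of a square and has $t$ distinct roots in an algebraic closure, then
\begin{equation}\label{2.2}
\Big|\sum_{\theta\in\mathbb K}\psi(f(\theta))\Big|\leq(t-1)\,|\mathbb K|^{1/2}.
\end{equation}

\subsection{Biased sign vectors and Krawtchouk polynomials}
Let $W$ be a finite set. For $X\in\{\pm1\}^W$ and $T\subset W$ put $X_T=\prod_{v\in T}X_v$. Every real function on $\{\pm1\}^W$ has a unique expansion $\Phi=\sum_T\hat\Phi(T)X_T$, and we set
$$\|\Phi\|_1=\sum_T|\hat\Phi(T)|,\qquad \|\Phi\|_2^2=\sum_T\hat\Phi(T)^2.$$
The first norm is submultiplicative. The averages of $\Phi$ and $\Phi^2$ over $\{\pm1\}^W$ are $\hat\Phi(\emptyset)$ and $\|\Phi\|_2^2$, respectively.

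\begin{Definition}\label{de2.1}
A random vector $X\in\{\pm1\}^W$ is {\em $\ep$-biased} if $|\E X_T|\leq\ep$ for every nonempty $T\subset W$.
\end{Definition}

For such a vector and every function $\Phi$ we have
\begin{equation}\label{2.3}
\E\,\Phi(X)\geq\hat\Phi(\emptyset)-\ep\|\Phi\|_1.
\end{equation}

Let $H\subset W$ have $h$ elements and let $s=\sum_{v\in H}X_v$. The functions
$$\phi_i=\binom hi^{-1/2}\sum_{T\subset H,\ |T|=i}X_T,\qquad i=0,\dots,h,$$
are the orthonormal Krawtchouk polynomials in the variable $s$. Multiplying by $s$ and using $X_v^2=1$ gives the recurrence
\begin{equation}\label{2.4}
s\,\phi_i=\sqrt{\beta_{i+1}}\,\phi_{i+1}+\sqrt{\beta_i}\,\phi_{i-1},\qquad\text{where }\beta_i=i(h-i+1).
\end{equation}

\subsection*{Notations}
For $S\subset\F_q$ we write $f_S(z)=\prod_{v\in S}(z-v)$, so that $f_S'(v)=\prod_{u\in S\setminus\{v\}}(v-u)$ for $v\in S$. Given $g\in\F_q[z]$, we say that $S$ is {\em $g$-admissible} if
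\begin{equation}\label{2.5}
\chi\big(g(v)f_S'(v)\big)=1\qquad\text{for all }v\in S.
\end{equation}

\section{The Cauchy ansatz and conditions for self-orthogonality}\label{se3}

\begin{Proposition}\label{pr3.1}
Let $k\geq1$. If there is a $g$-admissible set $S\subset\F_q$ with $|S|\geq n$ and
$$\deg g+(|S|-n)\leq n-2k,$$
then there is a self-orthogonal MDS $[n,k]$ code over $\F_q$.
\end{Proposition}

\begin{proof}
Let $S_0\subset S$ have $n$ elements and put $g_0=gf_{S\setminus S_0}$. Then $g_0f_{S_0}'=gf_S'$ on $S_0$, so $S_0$ is $g_0$-admissible, and $\deg g_0\leq n-2k$. We may therefore assume that $|S|=n$.

Write $S=\{a_1,\dots,a_{n-k}\}\cup\{b_1,\dots,b_k\}$, and let $A(z)=\prod_i(z-a_i)$ and $B(z)=\prod_j(z-b_j)$. Since $\deg(gB)\leq\deg A$, there is a constant $p_0$ such that
\begin{equation}\label{3.1}
F(z)=\frac{g(z)B(z)}{A(z)}=p_0+\sum_{i=1}^{n-k}\frac{p_i}{z-a_i},\qquad\text{where } p_i=\frac{g(a_i)f_S'(a_i)}{A'(a_i)^2}\ \text{ for }i\geq1.
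\end{equation}
We take the Cauchy matrix $U$ with entries $u_{i,j}=1/(a_i-b_j)$. For $j\neq l$ they satisfy
\begin{equation}\label{3.2}
u_{i,j}u_{i,l}=\frac{u_{i,j}-u_{i,l}}{b_j-b_l}.
\end{equation}
The equation $F(b_j)=0$ says that $\sum_{i\geq 1}p_iu_{i,j}=p_0$, which does not depend on $j$. Hence \eqref{3.2} gives $\sum_{i\geq1} p_iu_{i,j}u_{i,l}=0$ for $j\neq l$. Differentiating \eqref{3.1}, we find
$$\sum_{i\geq1}p_iu_{i,j}^2=-\pt_j,\qquad\text{where }\pt_j=F'(b_j)=\frac{g(b_j)f_S'(b_j)}{A(b_j)^2}.$$
Thus \eqref{2.1} holds. By \eqref{2.5}, the elements $p_1,\dots,p_{n-k}$ and $\pt_1,\dots,\pt_k$ are nonzero squares.
\end{proof}

\begin{Remark}\label{re3.2}
The use of \eqref{3.2} to reduce all orthogonality relations to the equations $F(b_j)=0$ follows the proof of \cite[Theorem 4.1]{I}. Codes defined by Cauchy matrices are generalized Reed--Solomon (GRS) codes \cite{RS}, and in that language condition \eqref{2.5} is the known criterion for self-orthogonality, see \cite{JX} for constant $g$ and \cite{FLL} in general. The task is therefore to solve \eqref{2.5} with $\deg g$ small.

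Formula \eqref{3.1} suggests how. The roots of $g$ are zeros of $F$ which give no column of $U$, so no condition is imposed at them and they need not lie in $\F_q$. A single orbit of the Frobenius map turns out to be enough to make the signs $\chi(g(v))$ pseudorandom on the whole field. We shall choose $g$ first and then solve \eqref{2.5} for $S$.
\end{Remark}

As an equation for $S$, condition \eqref{2.5} is quadratic over $\F_2$. The next lemma replaces it by a nonsingular linear system. The device of absorbing the quadratic term into the diagonal comes from the linear algebra proofs of Gallai's theorem on even induced subgraphs, see \cite[Problem 5.17]{Lo} and \cite{Ca}. The difference here is that the matrix need not be symmetric, and we choose the diagonal so that the system can be solved for every right-hand side.

\begin{Lemma}\label{le3.3}
Let $N$ be a $W\times W$ matrix over $\F_2$. There are an invertible matrix $M$ and a vector $c\in\F_2^W$ such that, for every $\tau\in\F_2^W$, the vector $x=M^{-1}(c+\tau)$ satisfies
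$$(Nx)_v=\tau_v\qquad\text{whenever }x_v=1.$$
\end{Lemma}

\begin{proof}
Order $W$ and put $M=N+\diag(c)$. The $r$th leading principal minor of $M$ is an affine function of $c_r$, whose slope is the $(r-1)$st minor, and it does not depend on the later entries of $c$. We can therefore choose $c_1,c_2,\dots$ in turn so that all these minors are equal to $1$. Then $M$ is invertible, and $Mx=c+\tau$ reads $(Nx)_v+c_vx_v=c_v+\tau_v$. If $x_v=1$, the terms $c_v$ cancel.
\end{proof}

For $d\geq2$ and $\theta\in\F_{q^d}\setminus\F_q$ we set
$$g_\theta(z)=\prod_{i=0}^{d-1}(z-\theta^{q^i})\in\F_q[z].$$
This polynomial has degree $d$ and no roots in $\F_q$. The estimate \eqref{3.3} below is a variant over an extension field of the quadratic character construction of small-bias spaces in \cite{AGHP}.

\begin{Proposition}\label{pr3.4}
Let $W\subset\F_q$ and $d\geq2$. One can attach to every $\theta\in\F_{q^d}\setminus\F_q$ a $g_\theta$-admissible set $S_\theta\subset W$ in such a way that, for uniformly distributed $\theta$, the vector
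$$X_v=\begin{cases}\phantom{-}1&\text{if }v\in S_\theta,\\-1&\text{if }v\in W\setminus S_\theta\end{cases}$$
is $\ep$-biased with $\ep=2q^{1-d/2}$.
\end{Proposition}

\begin{proof}
Define a $W\times W$ matrix $N$ over $\F_2$ by $N_{v,v}=0$ and $(-1)^{N_{v,u}}=\chi(v-u)$ for $u\neq v$. Let $M$ and $c$ be given by Lemma~\ref{le3.3}. They do not depend on $\theta$. Define $\tau=\tau(\theta)$ by $(-1)^{\tau_v}=\chi(g_\theta(v))$, and let $S_\theta$ be the support of $x=M^{-1}(c+\tau)$. For $v\in S_\theta$ we have
$$\chi\big(f_{S_\theta}'(v)\big)=(-1)^{(Nx)_v}=(-1)^{\tau_v}=\chi(g_\theta(v)),$$
so $S_\theta$ is $g_\theta$-admissible.

Let $T\subset W$ be nonempty. Since $M$ is invertible, the sum of the rows of $M^{-1}$ indexed by $T$ is the indicator vector of a nonempty set $T'\subset W$. Hence
$$X_T=\pm\prod_{v\in T'}\chi(g_\theta(v)),$$
with a sign that does not depend on $\theta$. For $v\in\F_q$, the value $g_\theta(v)$ is the norm of $v-\theta$ from $\F_{q^d}$ to $\F_q$. The composition of $\chi$ with the norm is the quadratic character $\psi$ of $\F_{q^d}$, and so
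$$X_T=\pm\psi\Big(\prod_{v\in T'}(v-\theta)\Big).$$
The polynomial in $\theta$ on the right has between $1$ and $q$ roots, all simple. We apply \eqref{2.2} over $\F_{q^d}$ and remove the $q$ terms with $\theta\in\F_q$. This gives
\begin{equation}\label{3.3}
|\E X_T|\leq\frac{(q-1)q^{d/2}+q}{q^d-q}\leq\frac{q^{1+d/2}}{q^d/2}=2q^{1-d/2}.
\end{equation}
\end{proof}

It remains to control the size of $S_\theta$. A second moment argument would locate it only within $O(|W|^{1/2})$ of $|W|/2$. To do better we test against a combination of Krawtchouk polynomials, as in Tiet\"av\"ainen's bound for the covering radius \cite{Ti}. Estimates of this kind are familiar for distributions with bounded independence, see \cite{DGJSV}. We prove the explicit form that we need.

\begin{Lemma}\label{le3.5}
Let $W$ be the disjoint union of $H$ and $J$, with $|H|=h$ and $|J|=j$. Let $m\geq2$ be an integer such that $h\geq4m$, and let $X\in\{\pm1\}^W$ be $\ep$-biased, where
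\begin{equation}\label{3.4}
7\cdot2^j\,h^{2m-1}\ep<1.
\end{equation}
Then, with positive probability, $X_v=1$ for all $v\in J$ and $s=\sum_{v\in H}X_v$ satisfies $s^2<4h/m$.
\end{Lemma}

\begin{proof}
Define positive numbers $\gamma_0,\dots,\gamma_m$ by $\gamma_0=1$ and $\gamma_{i+1}\sqrt{\beta_{2i+2}}=\gamma_i\sqrt{\beta_{2i+1}}$. Since $h\geq4m$, we have $\beta_1\leq\dots\leq\beta_{2m}$, and the sequence $\gamma_i$ is nonincreasing. Set
$$Q=\sum_{i=0}^{m-1}(-1)^i(m-i)\gamma_i\,\phi_{2i}.$$
By \eqref{2.4}, the coefficient of $\phi_{2i+1}$ in $sQ$ is
$$(-1)^i\Big[(m-i)\gamma_i\sqrt{\beta_{2i+1}}-(m-i-1)\gamma_{i+1}\sqrt{\beta_{2i+2}}\Big]=(-1)^i\gamma_i\sqrt{\beta_{2i+1}}$$
for $0\leq i\leq m-1$, and all other coefficients vanish.

Let $\Gamma=\sum_{i=0}^{m-1}\gamma_i^2$. The sequences $\gamma_i^2$ and $(m-i)^2$ are nonincreasing, while $2i+1$ is increasing. Chebyshev's sum inequality and the bound $\beta_{2i+1}\leq(2i+1)h$ therefore give
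$$\|Q\|_2^2=\sum_{i=0}^{m-1}\gamma_i^2(m-i)^2\geq\frac{m^2}3\,\Gamma,\qquad
\|sQ\|_2^2\leq h\sum_{i=0}^{m-1}\gamma_i^2(2i+1)\leq hm\,\Gamma.$$
Consequently
\begin{equation}\label{3.5}
\|sQ\|_2^2\leq\frac{3h}m\,\|Q\|_2^2.
\end{equation}

Consider the function
$$\Phi=\Big(\frac{4h}m-s^2\Big)Q^2\prod_{v\in J}\frac{1+X_v}2.$$
The last product involves only the variables in $J$, and \eqref{3.5} shows that
$$\hat\Phi(\emptyset)\geq2^{-j}\,\frac hm\,\|Q\|_2^2.$$
Both $Q$ and $sQ$ are combinations of the monomials $X_T$ with $T\subset H$ and $|T|\leq r=2m-1$. Since $3\leq r\leq h$, there are at most $(eh/r)^r\leq h^r$ such monomials. By the Cauchy--Schwarz inequality, $\|Q\|_1^2\leq h^r\|Q\|_2^2$ and $\|sQ\|_1^2\leq h^r\|sQ\|_2^2$. The product over $J$ has norm $\|\cdot\|_1$ equal to $1$, and so
$$\|\Phi\|_1\leq\frac{4h}m\|Q\|_1^2+\|sQ\|_1^2\leq7h^r\,\frac hm\,\|Q\|_2^2.$$
Now \eqref{2.3} and \eqref{3.4} imply that $\E\,\Phi(X)>0$. Thus $\Phi(X)>0$ with positive probability, and this inequality forces both conclusions.
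\end{proof}

\section{Construction of self-orthogonal MDS codes}\label{se4}

We can now prove the existence theorem announced in the introduction.

\begin{Theorem}\label{th4.1}
Let $q$ be an odd prime power, and let $n$ and $k$ be positive integers such that $n\leq q$ and
\begin{equation}\label{4.1}
k\leq\frac n2-6n^{1/3}-\frac{\max(0,2n-q)}{\log_2q}.
\end{equation}
Then there is a self-orthogonal MDS $[n,k]$ code over $\F_q$. In particular, if $n\leq q/2$, such a code exists for every $k\leq n/2-6n^{1/3}$.
\end{Theorem}

\begin{proof}
Put $\nu=n^{1/3}$, $L=\log_2q$ and $\delta=\max(0,2n-q)$, so that \eqref{4.1} becomes
\begin{equation}\label{4.2}
n-2k\geq12\nu+\frac{2\delta}L.
\end{equation}
Since $k\geq1$, we have $\nu^2>12$. Hence $\nu>3$, $q\geq n>41$ and $L>5$. We set
$$m=\lceil\nu/2\rceil\geq2,\qquad \ell=\lceil2\nu\rceil,$$
and we note that $2m\leq\nu+2$ and $\ell\leq2\nu+1$.

Suppose first that $q-n\geq\ell+2m$. Define
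$$h=2\min(n+\ell,\ q-n-\ell),\qquad j=n+\ell-\frac h2=\max(0,\ 2n+2\ell-q).$$
Then $h$ is even, $h\geq4m$, $j\leq\delta+2\ell$ and $h+j=n+\ell+h/2\leq q$. Choose disjoint sets $H,J\subset\F_q$ of sizes $h$ and $j$. We apply Proposition~\ref{pr3.4} to $W=H\cup J$ with
$$d=4m+2+\lceil2j/L\rceil.$$
Condition \eqref{3.4} is satisfied, because
$$7\cdot2^jh^{2m-1}\cdot2q^{1-d/2}\leq14\cdot2^jq^{2m-d/2}\leq\frac{14}q<1.$$
By Lemma~\ref{le3.5} there is an element $\theta$ for which $J\subset S_\theta$ and $s^2<4h/m$. For this $\theta$,
$$|S_\theta|=j+\frac{h+s}2=n+\ell+\frac s2,$$
and $s$ is even. Since $\nu>3$, we have
$$h\leq2n+4\nu+2\leq2n+2\nu^2\leq\frac\nu2(2\nu+1)^2\leq m(\ell+1)^2.$$
Therefore $|s/2|<\ell+1$, which means that $n\leq|S_\theta|\leq n+2\ell$. Finally,
\begin{align*}
\deg g_\theta+(|S_\theta|-n)&\leq4m+3+\frac{2\delta+4\ell}L+2\ell\\
&\leq6\nu+9+\frac{8\nu+4}5+\frac{2\delta}L\leq12\nu+\frac{2\delta}L.
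\end{align*}
In view of \eqref{4.2}, Proposition~\ref{pr3.1} gives the required code.

Suppose now that $q-n<\ell+2m$. We apply Proposition~\ref{pr3.4} to any set $W$ of $n$ elements, with $d=4+\lceil2n/L\rceil$. Then $\ep\leq2^{1-n}/q<2^{-n}$. The function $\Phi=\prod_{v\in W}(1+X_v)/2$ has $\hat\Phi(\emptyset)=2^{-n}$ and $\|\Phi\|_1=1$, so \eqref{2.3} shows that $S_\theta=W$ for some $\theta$. Since $n=(2n-q)+(q-n)\leq\delta+3\nu+3$, we obtain
$$\deg g_\theta\leq5+\frac{2n}L\leq5+\frac{6\nu+6}5+\frac{2\delta}L\leq12\nu+\frac{2\delta}L,$$
and Proposition~\ref{pr3.1} applies again.
\end{proof}

The first consequence is that, at a fixed rate below $1/2$, self-orthogonality requires no larger field than the MDS property alone.

\begin{Corollary}\label{co4.2}
For every $R<1/2$ there is a constant $n_0=n_0(R)$ with the following property. If $n\geq n_0$ and $2\leq k\leq Rn$, then a self-orthogonal MDS $[n,k]$ code exists over every field of odd order $q\geq n-1$. For prime $q$, and for all odd $q$ if the MDS conjecture holds, the condition $q\geq n-1$ is also necessary.
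\end{Corollary}

\begin{proof}
If $q\geq n$, then $\kappa_q(n)\geq n/2-6n^{1/3}-n/\log_2n$. This exceeds $Rn$ for large $n$, and Theorem~\ref{th4.1} applies.

If $q=n-1$, we use a standard subcode of the extended Reed--Solomon code. For large $n$ we have $(q+1)/2-k\geq2$. Let $w$ be a monic irreducible polynomial of this degree. To a polynomial $p$ of degree less than $k$ attach the vector consisting of the values $w(v)p(v)$, $v\in\F_q$, and the coefficient $\lambda(p)$ of $z^{k-1}$ in $p$. Since $w$ has no roots in $\F_q$, these vectors form an MDS code. The sum over $\F_q$ of a polynomial of degree at most $q-1$ is the negative of its coefficient of $z^{q-1}$. Hence $\sum_vw(v)^2p(v)\bar p(v)=-\lambda(p)\lambda(\bar p)$ for any two such polynomials $p$ and $\bar p$, and the code is self-orthogonal.

The last assertion is the second inequality in \eqref{1.1}, which holds for prime $q$ by \cite{Ball}.
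\end{proof}

The second consequence concerns self-dual codes, whose minimum distance is at most $n/2+1$. The Gilbert--Varshamov argument misses this bound by a term of order $n/\log q$. For $n\leq q/2$ we reduce the loss to $O(n^{1/3})$.

\begin{Corollary}\label{co4.3}
Let $q$ be odd and let $n\leq q$ be even, with $(-1)^{n/2}$ a square in $\F_q$. Then there is a self-dual code of length $n$ over $\F_q$ whose minimum distance is greater than $\kappa_q(n)$.
\end{Corollary}

\begin{proof}
The hypothesis says that the form $\sum_ix_iy_i$ on $\F_q^n$ is hyperbolic, which is the usual necessary and sufficient condition for a self-dual code to exist. This proves the claim when $\kappa_q(n)<1$. Otherwise, let $C$ be the code from Theorem~\ref{th4.1} with $k=\lfloor\kappa_q(n)\rfloor$. By Witt's theorem, $C$ is contained in a self-dual code $C_1$. Then $C_1\subset C^\perp$, and $C^\perp$ is an MDS code with minimum distance $k+1$.
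\end{proof}

\begin{Remark}\label{re4.4}
Among the pairs $(n,k)$ satisfying \eqref{1.1}, Theorem~\ref{th4.1} covers a proportion $1-O(1/\log q)$. It says nothing about $\kappa_q(n)<k\leq n/2$, and we do not know whether the term $n^{1/3}$ is needed when $n\leq q/2$.

For lengths close to $q$, however, GRS codes must lose more than $O(n^{1/3})$. Indeed, suppose that a GRS code of dimension $k$, with evaluation set $S\subset\F_q$ of size $n$ and multipliers $y_v$, is self-orthogonal. Then $\sum_{v\in S}y_v^2v^i=0$ for $0\leq i\leq2k-2$, so $y_v^2=g(v)/f_S'(v)$ for a polynomial $g$ of degree at most $n-2k$. Let $T=\F_q\setminus S$ and $t=q-n$. Since $f_Sf_T=z^q-z$, we have $f_S'f_T=-1$ on $S$, and therefore
$$\sum_{v\in\F_q}\chi\big(-g(v)f_T(v)\big)=n.$$
If $n-2k<t$, then $gf_T$ has a simple root and degree less than $2t$, and \eqref{2.2} gives $n\leq(2t-2)\sqrt q$. This is false for $t\leq\sqrt q/2$. Thus $n-2k\geq q-n$ whenever $q-\sqrt q/2\leq n\leq q$, and for GRS codes the last term in \eqref{4.1} cannot be omitted.
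\end{Remark}

\end{document}
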